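\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\eps}{\epsilon}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\ls}{\lesssim}

\begin{document}

\title[The optimal condition for rigidity]{The optimal arithmetic condition for rigidity of circle maps with a break-type singularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every irrational rotation number, we determine when the conjugacy between two circle maps with equal breaks is smooth, absolutely continuous, or singular. We deduce that rigidity holds if and only if every other partial quotient grows subexponentially.
\end{abstract}
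\maketitle

\section{Preliminaries}

\subsection*{Circle maps with a break and their renormalizations.}
Fix a positive number $c\neq1$ and an irrational number $\rho=[r_0,r_1,\ldots]\in(0,1)$. Let $\cB=\cB(c,\rho)$ be the set of circle homeomorphisms with rotation number $\rho$ whose lift $f$, normalized by $f(0)\in(0,1)$, satisfies:
\begin{itemize}
\item $f\in C^2[0,1]$, and $f'>0$ on $[0,1]$;
\item $Nf\equiv f''/f'$ has a non-decreasing modulus of continuity $\omega$ on $[0,1]$ with $\int_0^1\omega(t)\,dt/t<\infty$ (the Dini condition);
\item $f'(0-)/f'(0+)=c^2$.
\end{itemize}
The subset $\cB^{2+}$ consists of the maps which are $C^{2+\eps}$ on $[0,1]$ for some $\eps>0$. By Denjoy's theorem, any two maps $f,g\in\cB$ satisfy $h\circ f=g\circ h$ for a unique homeomorphism $h$ with $h(0)=0$. We call $h$ \emph{the conjugacy}. No other conjugating map can be a diffeomorphism.

Let $p_n/q_n$ be the convergents of $\rho$, indexed so that $q_0=1$ and $q_{n+1}=r_nq_n+q_{n-1}$. Set $T_n=f^{q_n}-p_n$, and let $I_n$ be the interval between $0$ and $T_n(0)$. In the coordinate $z=-x/T_{n-1}(0)$, the maps $T_n|_{I_{n-1}}$ and $T_{n-1}|_{I_n}$ form the $n$-th \emph{renormalization} $(\eta_n,\xi_n)$. Their domains are $[-1,0]$ and $[0,a_n]$, where $a_n=\eta_n(0)$, and $\eta_n(z)>z$. Set $c_n=c$ for $n$ even, $c_n=1/c$ for $n$ odd, and $L=|\log c|$. We call the levels in
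$$\cH=\{n\geq1\;|\;c_n<1\}$$
\emph{hyperbolic}, and the remaining ones \emph{parabolic}.

When $n$ is fixed we omit it, and mark the objects of level $n+1$ with a superscript $+$. We write $\phi[x,y]$ and $\phi[x,y,z]$ for divided differences. Set
$$z_j=\eta^j(-1),\qquad \ell_j=z_{j+1}-z_j.$$
Then $z_r=-aa^+<0<z_{r+1}$, and $[-1,0]$ is divided into the \emph{pieces} $J_j=[z_j,z_{j+1}]$, $0\leq j<r$, and $J_*=[z_r,0]$. The definitions give
\begin{equation}\label{next}
\xi_{n+1}(z)=-\frac{\eta(-az)}{a},\qquad \frac{\ell_0^+}{a^+}=\eta[z_r,0],\qquad \eta_{n+1}[-1,0]=\frac{\ell_r}{a}.
\end{equation}
Comparing the one-sided derivatives of $T_n\circ T_{n-1}$ at $0$, we get
\begin{equation}\label{break}
\eta'(0)\,\xi'(a)=c_n^2\,\eta'(-1)\,\xi'(0).
\end{equation}

\subsection*{Dynamical partitions.}
The partition $\cP_n$ of the circle consists of the \emph{long} atoms $f^i(I_{n-1})$, $0\leq i<q_n$, and the \emph{short} atoms $f^i(I_n)$, $0\leq i<q_{n-1}$. In $\cP_{n+1}$ the short atoms become long, and each long atom splits into the images of the pieces. Of these images, only that of $J_*$ is short.

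Let $|Nf|\leq K$. We will use the following standard facts of Denjoy theory (see \cite{He,KV}), whose constants depend only on $K$:
\begin{itemize}
\item $|\log T_n'|\leq C$, and for $i\leq q_n$ the oscillation of $\log (f^i)'$ on $I_{n-1}$ is at most $C$;
\item there is $\lambda<1$ such that $|B|\leq C\lambda^k|A|$ whenever $A\in\cP_n$, $B\in\cP_{n+k}$ and $B\subset A$.
\end{itemize}
From now on, the constants in $O(\cdot)$, $\ls$ and $\asymp$ depend only on $c$, $K$ and $\omega$, unless we say otherwise. The same applies to $C$ and $\delta$, which denote a large and a small positive constant. By (\ref{next}),
$$\ell_0\asymp\ell_r\asymp a\ls1,\qquad \ell_{j+1}\asymp\ell_j.$$
The long atoms have total length at least $\delta$, since $T_{n-1}$ maps the short atoms into them. We set $e_n=\omega(C\lambda^n)+\lambda^n$, where $C\lambda^n$ bounds the lengths of the atoms of $\cP_n$. The Dini condition gives $\sum e_n<\infty$.

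\subsection*{Cross-ratio distortion and the M{\"o}bius model.}
For an interval diffeomorphism $\phi$ set
$$\sigma(\phi;x,y)=\log\frac{\phi'(x)\phi'(y)}{\phi[x,y]^2}.$$
This quantity is additive under composition and vanishes for M{\"o}bius maps. We write $\sigma(\phi;A)$ when $A=[x,y]$, and define
$$\sigma_n(f)=\sigma(\eta_n;-1,0)=\sum_{A\in\cP_n\text{ long}}\sigma(f;A).$$
Exactly one map $f_*\in\cB$ is M{\"o}bius on $[0,1]$. We call it the \emph{model}, and set
$$Z_n(\eps)=\sum_{A\in\cP_n(f_*)\text{ long}}|A|^{1+\eps}.$$
These numbers depend only on $c$, $\rho$ and $\eps$.

Finally, let $M_m$ be the time-$m$ map of the vector field $z(z+1)/2$. It is the M{\"o}bius map which fixes $-1$ and $0$ and has $M_m'(0)/M_m'(-1)=e^m$. The variational equation gives
\begin{equation}\label{flow}
\frac{\partial}{\partial m}\log\frac{M_m'(y)}{M_m'(x)}=M_m(y)-M_m(x).
\end{equation}

\section{Previous results and the statement of the main theorems}

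Khanin and Vul \cite{KV} showed that the renormalizations of a map in $\cB^{2+}$ approach a two-parameter family of M{\"o}bius pairs. The dynamics on this family was studied in \cite{KKh,KT2}, and Khanin and Yampolsky \cite{KY} proved that its horseshoe is uniformly hyperbolic for $c\in(0.5,2)\setminus\{1\}$. For recent work on several breaks see \cite{GGY}.

A principal aim of this theory is \emph{rigidity}, that is, the smoothness of $h$. Khanin and Koci\'c \cite{KK2} proved that the renormalizations of any two maps in $\cB^{2+}$ converge together exponentially fast. For critical circle maps, such convergence implies rigidity for every irrational $\rho$ \cite{KT1}. For maps with a break it does not: Khanin and Koci\'c \cite{KK1} constructed rotation numbers and analytic maps for which $h$ is not Lipschitz. On the other hand, Khanin, Koci\'c and Mazzeo \cite{KKM} proved rigidity when every other partial quotient is bounded by a sufficiently slow exponential, and hence for almost every $\rho$. Below $C^{2+\eps}$, rigidity was obtained in \cite{ADK} for a Zygmund-type class, with $\rho$ of bounded type and a restriction on $c$.

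These results do not say exactly which rotation numbers are rigid. For analytic diffeomorphisms, that question was answered by Yoccoz \cite{Yo}. We answer it for maps with a break.

\begin{thm}\label{thm-1}
For every $c\neq1$ and every irrational $\rho$, the following are equivalent:
\begin{itemize}
\item[(a)] the conjugacy between any two maps in $\cB^{2+}$ is a $C^1$ diffeomorphism;
\item[(b)] the conjugacy between any two maps in $\cB^{2+}$ is absolutely continuous;
\item[(c)] $(\log r_n)/n\to0$ along the odd $n$ if $c>1$, and along the even $n$ if $c<1$.
\end{itemize}
\end{thm}

The sufficiency of (c) is essentially contained in \cite{KK2,KKM}. Its necessity is new. We deduce both from a criterion for an individual pair of maps, which involves no assumption on $\rho$. For $f,g\in\cB$ set
$$\tau_n=r_n\,|\sigma_n(f)-\sigma_n(g)|\ \text{ for }n\in\cH,\qquad \tau_n=0\ \text{ for }n\notin\cH.$$

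\begin{thm}\label{thm-2}
Let $h$ be the conjugacy between $f,g\in\cB$.
\begin{itemize}
\item[(a)] If $\sum\tau_n<\infty$, then $h$ is a $C^1$ diffeomorphism.
\item[(b)] If $\sum\tau_n=\infty$ and $\sum\tau_n^2<\infty$, then $h$ and $h^{-1}$ are absolutely continuous, but $h$ is not bi-Lipschitz.
\item[(c)] If $\sum\tau_n^2=\infty$, then $h$ is singular.
\end{itemize}
\end{thm}

All three cases occur; for (b) see Proposition \ref{middle}. In a fixed smoothness class, including the analytic one, we find the exact condition for local rigidity. It plays the role of the Brjuno condition. Below, $C^{2+1}$ means $C^3$.

\begin{thm}\label{thm-3}
Let $0<\eps\leq1$.
\begin{itemize}
\item[(a)] If $\sum_{n\in\cH}r_nZ_n(\eps)<\infty$, then every $f\in\cB$ which is sufficiently $C^{2+\eps}$-close to $f_*$ is $C^1$-conjugate to $f_*$.
\item[(b)] If the series diverges, then there are $f\in\cB$, arbitrarily $C^{2+\eps}$-close to $f_*$, whose conjugacy to $f_*$ is not bi-Lipschitz. For $\eps=1$ they can be taken analytic and close to $f_*$ in a complex neighborhood of $[0,1]$.
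\item[(c)] There is $\gamma=\gamma(c)$ such that if $\limsup_{n\in\cH}(\log r_n)/n>\gamma\eps$, then the conjugacy in {\rm(b)} can be made singular.
\end{itemize}
\end{thm}

\begin{rem}
In Theorem \ref{thm-1} the H{\"o}lder exponent may depend on the map, as in \cite{KY}. We do not claim that the condition of Theorem \ref{thm-3}(a) gives rigidity far from $f_*$.
\end{rem}

The proofs use no earlier results on renormalization, but they borrow several ideas. The loss of rigidity through mismatched multipliers goes back to \cite{KK1}. The distortion $\sigma$, and the comparison of $f_*$ with a map whose Schwarzian derivative has constant sign, were used in \cite{GKK} to rule out higher smoothness. The recursion (\ref{rec}) below is a form of the flip relation for cross-ratios on a punctured torus (compare \cite{Gu}); the link between breaks and punctured tori is explained in \cite{GhK}. The martingale argument follows Kakutani \cite{Ka} and Katznelson and Ornstein \cite{KO}.

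\section{Convergence of renormalization}

In this section we bound the distance between two sequences of renormalizations linearly in the errors $e_n$, uniformly in the $r_n$. Here and in Sections 4 and 5 we assume $n\geq n_0$, where $n_0=n_0(c,K,\omega)$ is large.

\subsection*{Approximation by M{\"o}bius maps.}
For a long atom $A=f^i(I_{n-1})$, let $\phi_A$ be the map $f^i|_{I_{n-1}}$, written in the coordinate $z$ and affinely normalized to fix $-1$ and $0$.

\begin{prop}\label{mob}
Let $\phi=\eta_n$, or $\phi=\phi_A$ with $A\in\cP_n$. Then $|\partial_x\sigma(\phi;x,y)|\ls e_n$. Moreover, $\phi=M\circ\psi$, where $M$ lies in a compact set of M{\"o}bius maps with no pole in $[-1,0]$, the map $\psi$ fixes $-1$ and $0$, and $\|\psi-\mathrm{id}\|_{C^2}\ls e_n$. In particular, $|\sigma_n(f)|\ls e_n$.
\end{prop}
\begin{proof}
On an atom of $\cP_n$, the Mean Value Theorem gives
\begin{equation}\label{dsigma}
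\partial_x\sigma(f;x,y)=\frac{f''(x)}{f'(x)}-\frac{2f[x,x,y]}{f[x,y]}=O(e_n).
\end{equation}
The first claim follows by additivity, bounded distortion, and the disjointness of the long atoms.

Let $M$ agree with $\phi$ at $-1$, $-1/2$ and $0$. Then $\psi$ fixes these points and $\sigma(\psi;\cdot,\cdot)=O(e_n)$, so $\psi'=1+O(e_n)$ at all three. Given $x$, take $y\in\{-1,0\}$ with $|x-y|\geq1/2$. We have
$$\frac{\psi'(x)}{(\psi(x)-y)^2}=\frac{1+O(e_n)}{(x-y)^2}.$$
Integrating from $-1/2$ gives $\psi(x)=x+O(e_n)$, and hence $\psi'=1+O(e_n)$. The bound on $\partial_x\sigma$ now gives $\psi''=O(e_n)$.
\end{proof}

We next choose a M{\"o}bius map which reproduces the endpoints of the orbit $(z_j)$ exactly.

\begin{prop}\label{F}
There is a map $F_n(z)=(a_n+b_nz)/(1-v_nz)$ such that
$$F(-1)=z_1,\qquad F^r(-1)=z_r,\qquad \|F-\eta\|_{C^2}\ls e_n,$$
and the points $\zeta_j=F^j(-1)$, $0\leq j\leq r$, increase. Furthermore, $b_n=c_n+O(e_{n-1})$.
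\end{prop}
\begin{proof}
Write $\eta=M\circ\psi$. Then $M\circ M_{Ce_n}\leq\eta\leq M\circ M_{-Ce_n}$ on $[-1,0]$. Extend the maps $M\circ M_m$ by the constant $a$ to the right of $0$. By monotonicity and the Intermediate Value Theorem, there is $|m|\leq Ce_n$ for which the $r$-th iterate of $-1$ equals $z_r$. Since $z_r<0$, this orbit does not use the extension. We take $F=M\circ M_m$.

The map $f^{q_n+q_{n-1}-1}$ is $C^2$ near $f(0)$. By the Chain Rule, the one-sided $2$-jets at $0$ of $\xi(\eta(z))$ and $\eta(\xi(c_n^2z))$ therefore differ by $O(|I_{n-1}|)$. With an error $O(e_{n-1})$ we may replace $\eta$ by $F$, and $\xi$ by $G(z)=-F_{n-1}(-a_{n-1}z)/a_{n-1}$. Represent $F$ and $G$ by unimodular matrices with a positive lower right entry. These matrices are bounded, and both of their products also have a positive lower right entry. Such a matrix is a smooth function of the $2$-jet at $0$. Hence, with $S=\operatorname{diag}(c_n,1/c_n)$,
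$$GF=FGS+O(e_{n-1}),\qquad G^{-1}F^{-1}G=SF^{-1}+O(e_{n-1}).$$
Taking traces, $1+b=c_n+b/c_n+O(e_{n-1})$. As $c_n\neq1$, the claim follows.
\end{proof}

\subsection*{A recursion for cross-ratios.}
Set $D=F'(0)=b+av$, and define positive numbers by
$$W(z)^{-2}=\frac{a\,(F(z)-z)}{|z|\,(a-F(z))},\qquad w_j=W(\zeta_{j-1})\ \ (1\leq j\leq r+1),$$
and $w_0=w_1(1+a)/\sqrt D$. We write $X\approx Y$ for $X/Y=1+O(e_n)$.

\begin{prop}\label{recursion}
We have
\begin{gather}
w_{j-1}w_{j+1}=w_j^2-1\qquad(1\leq j\leq r),\label{rec}\\
w_{r+1}w_1^+\approx1,\qquad w_0^+/w_1^+\approx w_r/\sqrt{c_{n+1}}.\label{glue}
\end{gather}
Also, $w_1\asymp1/a$ and $1<w_r^2\leq1+Ca^+$.
\end{prop}
\begin{proof}
Direct substitution gives
$$\frac{W(F(z))}{W(z)}=\frac{a+bz}{z\sqrt D},\qquad \frac{W(F^{-1}(z))}{W(z)}=\frac{z-a}{z\sqrt D},$$
and the product of the two right-hand sides is $1-W(z)^{-2}$. At $z=-1$ the second of them equals $w_0/w_1$. This proves (\ref{rec}).

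Since $F(0)=\eta(0)$ and $|z_r|\ls a\asymp\ell_r$, we have $F(z_r)-z_r\approx\ell_r$. By (\ref{next}),
$$(w_1^+)^{-2}=\frac{a(a^+)^2\,\eta[z_r,0]}{\ell_r},\qquad w_{r+1}^{-2}=\frac{F(z_r)-z_r}{a(a^+)^2F[z_r,0]},$$
which gives the first relation in (\ref{glue}). Next, (\ref{next}), (\ref{break}) and $|\sigma_{n+1}(f)|\ls e_n$ give
$$(D^+)^2\approx c_{n+1}^2\,\eta_{n+1}'(0)\,\eta_{n+1}'(-1)\,\frac{\eta'(0)}{\eta'(z_r)}\approx c_{n+1}^2\,\frac{\ell_r^2}{a^2}\,\frac{F[\zeta_{r-1},0]^2}{F[\zeta_{r-1},z_r]^2}.$$
As $w_r^2=(1+a^+)|\zeta_{r-1}|/(z_r-\zeta_{r-1})$, this reads
\begin{equation}\label{D}
D^+\approx c_{n+1}(1+a^+)^2/w_r^2,
\end{equation}
which is the second relation. The bounds follow from $z_r-\zeta_{r-1}\asymp a$ and $w_1^{-2}=a\ell_0/\eta[-1,0]$.
\end{proof}

The next statement explains the names of the two kinds of levels.

\begin{prop}\label{levels}
There is $r_*=r_*(c,K,\omega)$ such that:
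\begin{itemize}
\item[(a)] on parabolic levels $a_n\geq\delta$, and $\eta_n''\geq\delta$ if $r_n\geq r_*$;
\item[(b)] on hyperbolic levels $\|\eta_n-M_{-2L}\|_{C^2}\to0$ uniformly as $\min(n,r_n)\to\infty$, and $r_na_n\ls1$.
\end{itemize}
\end{prop}
\begin{proof}
Take any sequence of maps and of levels $n\to\infty$ of one parity. Along a subsequence, $\eta_n$ converges in $C^2$ to a M{\"o}bius map $F\geq\mathrm{id}$, with $F(-1)+1\asymp F(0)\equiv a$. By (\ref{D}), $F'(0)\leq c_n(1+a)^2$, and $F'(0)=c_n$ if $a=0$.

If $a=0$, then $F\geq\mathrm{id}$ forces $c_n<1$, and so $F=M_{-2L}$. If $a>0$ and $r_n\to\infty$, then $F$ has a fixed point $p\in(-1,0)$ with $F'(p)=1$. In that case $F'(0)=F[p,0]^2>(1+a)^2$, so $c_n>1$ and $F''>0$. This proves everything but the last bound. For $n\in\cH$ and $r\geq r_*$ the map $\eta$ is concave, so $\ell_j\geq\min(\ell_0,a)$, and $ra\ls1$.
\end{proof}

\subsection*{Comparing two maps.}
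Let $f,g\in\cB$ have common $K$ and $\omega$. We mark the objects of $g$ with a tilde, and write $\Delta X=X-\tilde X$.

\begin{thm}\label{conv}
There is $\theta=\theta(c,K,\omega)<1$ such that, with $d_n=\sum_{k\geq0}\theta^{|n-k|}e_k$,
$$\|\Delta\eta_n\|_{C^2}+|\Delta\log(\ell_0/a)|+|\Delta\log(\ell_r/a)|\ls d_n.$$
Furthermore, $|\Delta\log a_n|\ls d_n$ on parabolic levels, and $|\Delta\log a_n|\ls r_nd_n$ on hyperbolic ones.
\end{thm}

Note that $e_n\leq d_n\asymp d_{n+1}$ and $\sum d_n<\infty$. For maps in $\cB^{2+}$, the bound on $\Delta\eta_n$ recovers the theorem of \cite{KK2}.

\begin{proof}
Set $x_j=\Delta\log w_j$, $P_n=x_0-x_1$ and $U_n=x_1$. By (\ref{rec}),
$$x_{j-1}+x_{j+1}=(2+V_j)x_j\qquad(1\leq j\leq r),$$
where $V_j=2/(w^2-1)>0$ for some $w$ between $w_j$ and $\tilde w_j$. Regard this as a linear system for $x_1,\ldots,x_r$, with $P_n$ on the right of the first equation and $x_{r+1}$ on the right of the last. Its matrix is that of the positive definite form
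$$\sum_{j=1}^{r-1}(x_j-x_{j+1})^2+x_r^2+\sum_{j=1}^rV_jx_j^2.$$
Let $\alpha$, $\beta$, $\nu$ be the $(1,1)$, $(1,r)$, $(r,r)$ entries of the inverse matrix. The first $r-1$ equations show that its last column has constant sign and non-decreasing absolute values. Summing all the equations shows that this column is positive and that $(1+V_r)\nu\leq1$. Since $w_r,\tilde w_r\ls1$, there is a constant $\theta_0<1$ with
$$0<\beta\leq\nu\leq\theta_0,\qquad \beta^2\leq\alpha\nu,\qquad \alpha\leq\min(r,1/V_1).$$
The last bound holds because the form dominates both $x_1^2/r$ and $V_1x_1^2$. In particular, $\alpha\ls1$ on parabolic levels. By (\ref{glue}),
$$U_n=\alpha P_n-\beta U_{n+1}+O(e_n),\qquad P_{n+1}=\beta P_n-\nu U_{n+1}+O(e_n).$$

Fix a parabolic level $k>n$. Then $|U_k|\ls1$ by Proposition \ref{levels}(a). Define, going backwards from $X_k=0$,
$$X_n=\alpha-\frac{\beta^2X_{n+1}}{1+\nu X_{n+1}}\in[0,\alpha],\qquad Y_n=U_n-X_nP_n.$$
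Substituting, and using $\beta X_{n+1}\leq1+\nu X_{n+1}$, we obtain
$$P_{n+1}=\frac{\beta P_n-\nu Y_{n+1}+O(e_n)}{1+\nu X_{n+1}},\qquad Y_n=-\frac{\beta Y_{n+1}}{1+\nu X_{n+1}}+O(e_n).$$
Thus $Y_n$ is contracted backwards and $P_n$ forwards, at the rate $\theta_0$. Also $|P_{n_0}|\ls1$, since $w_0\asymp w_1$. Taking $\theta=\sqrt{\theta_0}$ and letting $k\to\infty$, we get $|P_n|\ls d_n$ and $|U_n|\ls(1+\alpha)d_n$.

It remains to recover $F$. Since $w_1^{-2}\asymp a^2$, Proposition \ref{levels} gives $|\Delta w_1^{-2}|\ls d_n$ on all levels. The identity
$$1-w_1^{-2}=\Big(\frac{w_0}{w_1}\Big)^2\,\frac{b-a}{1+a}$$
and $|\Delta b|\ls d_n$ give $|\Delta a|\ls d_n$, and so $|\Delta D|\ls d_n$. By (\ref{next}),
$$\ell_0^+/a^+\approx F[z_r,0]=D/(1+(D-b)a^+),$$
which bounds $\Delta\log(\ell_0/a)$. Then $1+v=D/(1+a-\ell_0)$ bounds $\Delta v$, and hence $\Delta\eta_n$. The bound on $\Delta\log(\ell_r/a)$ follows from (\ref{next}). Finally, $w_1^{-2}=a^2(\ell_0/a)/\eta[-1,0]$ gives $\Delta\log a=-U_n+O(d_n)$.
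\end{proof}

\section{Comparing the orbits on one level}

The sequence $\tau_n$ enters through the following two-sided estimate.

\begin{prop}\label{one}
We have
\begin{gather}
|\Delta\log\ell_j|+|\Delta z_j|\ls\tau_n+d_n\qquad(0\leq j\leq r),\label{upper}\\
\min(\tau_n,1)\ls\max_{j\leq r}|\Delta z_j|+d_n.\label{lower}
\end{gather}
Furthermore, $|\Delta z_r|\ls d_n$ and $|\Delta\log|J_*||\ls\tau_n+\tau_{n+1}+d_n$.
\end{prop}

\begin{proof}
It suffices to prove (\ref{lower}) and the bound on $\Delta\log\ell_j$. Indeed, the bound on $\Delta z_j$ follows by summation. The last assertion follows from Theorem \ref{conv} and (\ref{upper}) with $j=0$, since $|J_*|=-z_r=a_na_{n+1}$.

If $r<r_*$, then $\tau_n\ls e_n$, and we apply Theorem \ref{conv} to $\ell_{j+1}=\ell_j\,\eta[z_j,z_{j+1}]$ a bounded number of times. So let $r\geq r_*$.

\medskip\noindent\emph{Parabolic levels: a maximum principle.}
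Set
$$\kappa(x,y)=\frac{\eta[x,x,y]}{\sqrt{\eta'(x)}\,\eta[x,y]}.$$
For a M{\"o}bius map this function is constant. By Propositions \ref{F} and \ref{levels}(a) and Theorem \ref{conv}, both $\kappa$ and $\tilde\kappa$ are positive, and $\sup\tilde\kappa/\inf\kappa\leq1+Cd_n$. For $0<j<r$, the number $u=\eta'(z_j)^{-1/2}$ satisfies
$$\frac{\ell_j}{\ell_{j-1}}\,u^2+\kappa(z_j,z_{j-1})\,\ell_j\,u=1,\qquad u^2-\kappa(z_j,z_{j+1})\,\ell_j\,u=\frac{\ell_j}{\ell_{j+1}}.$$
Suppose that $\ell_j/\tilde\ell_j$ attains its maximum at such a $j$, and that the maximum exceeds $\sup\tilde\kappa/\inf\kappa$. Then $\ell_j/\ell_{j\pm1}\geq\tilde\ell_j/\tilde\ell_{j\pm1}$ and $\kappa\ell_j>\tilde\kappa\tilde\ell_j$. The first equation gives $u<\tilde u$ and the second gives $u>\tilde u$, which is impossible. At $j=0$ and $j=r$ the ratio is $1+O(d_n)$ by Theorem \ref{conv}. Exchanging $f$ and $g$, we conclude that $|\Delta\log\ell_j|\ls d_n$ for all $j$.

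\medskip\noindent\emph{Hyperbolic levels: the multipliers.}
Taking $r_*$ and $n_0$ large, we may assume that $\eta$ is close to $M_{-2L}$. Extend $\eta$ to a fixed neighborhood of $[-1,0]$, continuing $\eta-F$ by its second order Taylor polynomials at the endpoints. The $C^2$ bounds on $\eta-F$ and $\Delta\eta$ persist. So does $|\partial_x\sigma(\eta;x,y)|\ls e_n$, because the expression in (\ref{dsigma}) is Lipschitz in the $C^2$ norm and vanishes for $F$.

The extension has fixed points $z_-<-1$ and $z_+>0$, with $|\Delta z_\pm|\ls d_n$ and
\begin{equation}\label{ends}
\begin{gathered}
-1-z_-=\frac{\ell_0}{\eta[z_-,-1]-1},\qquad z_+=\frac{a}{1-\eta[0,z_+]},\\
z_+-z_r=\frac{\ell_r}{1-\eta[z_r,z_+]}.
\end{gathered}
\end{equation}
All three lengths are $\asymp a$. The numbers $\lambda_-=\log\eta'(z_-)$ and $\lambda_+=-\log\eta'(z_+)$ are close to $L$. Set
$$y_j=\log\frac{z_j-z_-}{z_+-z_j},\qquad \Psi(z)=\log\frac{\eta[z_-,z]}{\eta[z,z_+]}.$$
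Then $y_{j+1}-y_j=\Psi(z_j)$ and $\Psi(z_\pm)=\lambda_\pm$. Up to an additive constant, $2\Psi(z)$ equals $\sigma(\eta;z,z_+)-\sigma(\eta;z,z_-)$, so $|\Psi'|\ls e_n$. Since $y_r-y_0=2\log(1/a)+O(1)$, it follows that $a\ls\exp(-\delta r)$.

By (\ref{next}) and (\ref{break}),
$$\lambda_--\lambda_+=\sigma(\eta;z_-,z_+)=\sigma_n+O(ae_n),\qquad \lambda_-+\lambda_+=2L-E,$$
where
$$E=\int_{z_-}^{-1}N\eta_n+\int_0^{z_+}N\eta_n+\int_{-a_{n-1}a_n}^0N\eta_{n-1}.$$
Thus $|E|\ls a$. When we pass from $f$ to $g$, the integrands change by $O(d_n)$. By (\ref{ends}) and Theorem \ref{conv}, the logarithms of the lengths of the three intervals change by $O(rd_n)$. Hence $|\Delta E|\ls(a+\tilde a)rd_n\ls d_n/r$, and
\begin{equation}\label{mult}
r\,|\Delta\lambda_\pm|\ls\tau_n+d_n.
\end{equation}

\medskip\noindent\emph{Hyperbolic levels: the phase.}
Let $\Lambda(t)=\lambda_-t$ for $t\leq0$, and $\Lambda(t)=\lambda_+t$ for $t\geq0$. We have $\Psi(z_j)=\lambda_\pm+O(e_n\exp(-|y_j|))$, where $\pm$ is the sign of $y_j$. Summing outwards from the index at which $y_j$ changes sign, we find $s\in[0,r]$ such that
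$$y_j=\Lambda(j-s)+O(e_n)\qquad(0\leq j\leq r).$$
By (\ref{ends}) and Theorem \ref{conv}, the number $Q=y_0+y_r$ satisfies $|Q|\ls1$ and $|\Delta Q|\ls d_n$. Solving $\lambda_+(r-s)-\lambda_-s=Q+O(e_n)$ gives
$$s=\frac r2-\frac{r\sigma_n}{4L}-\frac{Q}{2L-E}+O(e_n).$$
Consequently,
\begin{equation}\label{phase}
|\Delta s|=\frac{\tau_n}{4L}+O(d_n).
\end{equation}
By (\ref{mult}) and (\ref{phase}), $|\Delta y_j|\ls\tau_n+d_n$. Now
$$\ell_j=-\eta[z_-,z_j,z_+]\,\frac{(z_+-z_-)^2}{4\cosh^2(y_j/2)}.$$
The divided difference is bounded away from zero, and is within $O(e_n)$ of $F[z_-,z_j,z_+]$. Hence $|\Delta\log\ell_j|\ls|\Delta y_j|+d_n$, which proves (\ref{upper}).

Finally, for $j=\lfloor s\rfloor$ we have $|y_j|\ls1$ and $|\Delta y_j|\geq L|\Delta s|/2-Cd_n$. Therefore $|\Delta z_j|\geq\delta\min(\tau_n,1)-Cd_n$, which is (\ref{lower}).
\end{proof}

\section{The regularity of the conjugacy}

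\subsection*{From one level to the whole circle.}
For a long atom $A\in\cP_n$ set
$$m_A=\log\frac{\phi_A'(0)}{\phi_A'(-1)},\qquad \mu_A=|\Delta m_A|.$$
By Proposition \ref{mob}, $|m_A|\ls1$ and $\|\phi_A-M_{m_A}\|_{C^2}\ls e_n$. For a short atom, we define these numbers on the next level, where it is long.

The atoms $B\in\cP_{n+1}$ inside a long atom $A$ are denoted $B_j$ and $B_*$, according to the pieces $J_j$ and $J_*$. For any $A\in\cP_n$ and any $B\in\cP_{n+1}$ inside it, set
$$p_B=|B|/|A|,\qquad V_A=\sum_{B\subset A}|\Delta p_B|.$$
Thus $V_A=0$ for a short atom, and $|\Delta(\phi_A(z_j))|\leq V_A$ for a long one.

\begin{prop}\label{spread}
There is a constant $\chi<1$ with the following property. Let $A\in\cP_n$ be long, and let $B\in\cP_{n+1}$ lie in $A$. Set $\chi_B=1$ if $B=B_0$ and $r_n=1<r_{n+1}$, and $\chi_B=\chi$ otherwise. Then:
\begin{itemize}
\item[(a)] $\mu_B\leq\chi_B\,\mu_A+C(\tau_n+d_n)$;
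\item[(b)] $\mu_B\leq\chi_B\,\mu_A+C(V_A+d_n)$;
\item[(c)] $\min(\tau_n,1)\ls V_A+\mu_A+d_n$;
\item[(d)] $|\Delta\log p_B|\ls\mu_A+\tau_n+d_n$, with $\tau_{n+1}$ added on the right if $B=B_*$.
\end{itemize}
\end{prop}
\begin{proof}
The map $\phi_{B_j}$ is a rescaling of $\phi_A\circ\eta^j\circ\xi$. The Chain Rule and (\ref{break}) give
\begin{gather*}
m_{B_j}=\log\frac{\phi_A'(z_j)}{\phi_A'(z_{j+1})}-\log\eta'(z_j)+\log\frac{\eta'(0)}{c_n^2},\\
m_{B_*}=\log\frac{\phi_A'(0)}{\phi_A'(z_r)}.
\end{gather*}
Replace $\phi_A$ by $M_{m_A}$, with an error $O(e_n)$. By (\ref{flow}), the derivative of either expression with respect to $m_A$ has absolute value $|M_{m_A}(J)|\leq1$, where $J$ is the corresponding piece. This is at most $\chi$ provided $|J|\leq1-\delta$. The latter holds for $J_*$, since $|J_*|\ls\ell_0$. It holds for $J_j$ if $r_n\geq2$, since $\ell_{j+1}\asymp\ell_j$. It also holds if $r_n=r_{n+1}=1$, since then $a_{n+1}\asymp1$ and $|J_*|\asymp\ell_0$. Now (a) follows from (\ref{upper}).

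The same argument proves (b) for $B_*$, because $|\Delta z_r|\ls d_n$. It proves (b) for $B_j$ when $n\notin\cH$ or $r_n<r_*$, because then $\tau_n\ls d_n$. In the remaining case we rewrite the first formula as
$$m_{B_j}=-\log\big(M_{m_A}\circ F\circ M_{m_A}^{-1}\big)'(\phi_A(z_j))+\log\frac{\eta'(0)}{c_n^2}+O(e_n).$$
Here $F$ is close to $M_{-2L}$, which commutes with every $M_m$. For $r_*$ and $n_0$ large, the derivative with respect to $m_A$, at a fixed value of $\phi_A(z_j)$, is therefore at most $1/2$ in absolute value. Taking $\chi\geq1/2$, we get (b).

Statement (c) follows from (\ref{lower}), since $z_j=M_{m_A}^{-1}(\phi_A(z_j))+O(e_n)$. Statement (d) follows from Proposition \ref{one}, since $p_B=|\phi_A(J)|$.
\end{proof}

Consider a nested sequence of atoms $A_n\in\cP_n$. Among any two successive atoms at least one is long, and two successive subdivisions cannot both have $\chi_B=1$. Iterating (a) and (b), we find $\chi_1<1$ such that for long $A_n$
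\begin{equation}\label{mu}
\mu_{A_n}\ls\chi_1^n+\sum_{n_0\leq k<n}\chi_1^{n-k}\big(\min(\tau_k,V_{A_k})+d_k\big).
\end{equation}
Summing (d) along the sequence, we get for every long $A\in\cP_n$
\begin{equation}\label{total}
|\Delta\log|A||\leq\max_{A'\in\cP_{n_0}}|\Delta\log|A'||+C+C\sum_{n_0\leq k<n}\tau_k.
\end{equation}
The term $\tau_n$ is absent because an atom $B_*$ is short on the level where it first appears.

\subsection*{Proof of Theorem \ref{thm-2}.}
Let $h_n$ be the step function which equals $|h(A)|/|A|$ on $A\in\cP_n$. These functions form a martingale for Lebesgue measure, and $h_n\to h'$ almost everywhere. Set $\beta_n=\sup|\log(h_{n+1}/h_n)|$. By Proposition \ref{spread}(d) and (\ref{mu}), for $s=1,2$,
$$\sum\tau_n^s<\infty\quad\Longrightarrow\quad\sum\beta_n^s<\infty.$$

Suppose that $\sum\tau_n<\infty$. Then $\log h_n$ converges uniformly. So $h$ is the integral of a positive function $H$, bounded away from zero, which has one-sided limits everywhere and only finitely many jumps above any given size. The breaks of $f$ and $g$ are equal, so the conjugacy equation shows that $H(x+)/H(x-)$ is constant along each orbit of $f$. The orbits are infinite, and thus $H$ is continuous. This proves (a).

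Suppose that $\sum\tau_n^2<\infty$. By the orthogonality of martingale increments, $\int h_{n+1}^2\leq(1+C\beta_n^2)\int h_n^2$ for large $n$. The martingale is bounded in $L^2$, so $h$ is absolutely continuous. By symmetry, so is $h^{-1}$.

For the converse statements, choose a nested sequence $(A_n)$ at random, passing from $A$ to $B$ with a probability $\pi_B\leq2p_B$. We claim that for $s=1,2$,
\begin{equation}\label{claim}
\operatorname{Prob}\Big(\sum V_{A_n}^s<\infty\Big)>0\quad\Longrightarrow\quad\sum\tau_n^s<\infty.
\end{equation}
The probability that $A_n$ is short is $O(a_n)$, and $a_n\tau_n\ls e_n$ by Proposition \ref{levels}(b). So the sum of $\tau_n$ over the levels where $A_n$ is short is almost surely finite. If $\sum V_{A_n}^s<\infty$, then the sum of $\min(\tau_n,1)^s$ over the other levels is finite by Proposition \ref{spread}(c) and (\ref{mu}). This proves (\ref{claim}).

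Suppose that $h$ is not singular, and take $\pi_B=p_B$, which gives Lebesgue measure. The Cauchy--Schwarz inequality gives $\sum_B\sqrt{p_B\tilde p_B}\leq1-V_A^2/8$. Hence
$$\int\sqrt{h_n}\,V_{A_n}^2\leq8\int\big(\sqrt{h_n}-\sqrt{h_{n+1}}\big),$$
and $\sum\sqrt{h_n}\,V_{A_n}^2<\infty$ almost everywhere. On the set $\{h'>0\}$, which has positive measure, we get $\sum V_{A_n}^2<\infty$. By (\ref{claim}), $\sum\tau_n^2<\infty$. This proves (c).

Finally, suppose that $h$ is bi-Lipschitz. Let $s_B$ be the sign of $\tilde p_B-p_B$, set $\bar s=\sum_{B\subset A}p_Bs_B$, and take
$$\pi_B=p_B\big(1+(s_B-\bar s)/2\big).$$
For this law, the conditional expectation of $h_{n+1}$ given $A_n$ is $h_n(1+V_{A_n}/2)$. The $h_n$ are bounded above and away from zero, so $\sum V_{A_n}$ has finite expectation. By (\ref{claim}), $\sum\tau_n<\infty$. This completes the proof of (b). \qed

\section{Constructing non-rigid maps}

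In this section $g=f_*$, so that $\tau_n=r_n|\sigma_n(f)|$ for $n\in\cH$.

\subsection*{Perturbations adapted to their own partitions.}
Set $u=(f')^{-1/2}$ on $[0,1]$. For the model, this is an affine function $u_*$. Let $\bar u$ be the affine interpolation of $u$ at the endpoints of $A=[x,y]$, and let $\langle\cdot\rangle$ denote the mean over $A$. Since $\langle\bar u^{-2}\rangle=1/(u(x)u(y))$,
\begin{equation}\label{chord}
\sigma(f;A)=-2\log\frac{\langle u^{-2}\rangle}{\langle\bar u^{-2}\rangle}=\frac{4\langle u-\bar u\rangle}{u(x)}+O\big(|A|\sup_A|u-\bar u|\big).
\end{equation}
To make $\sigma_n(f)$ large, we will add a bump to $u_*$ over each atom of $\cP_n$. The partition depends on the perturbation, so we need a fixed point argument.

Fix $K=\sup|Nf_*|+1$. Let $\cK\subset[0,1]^{\mathbb N}$ be the closed convex hull of the orbits $(f^i(0)\bmod1)_{i\geq0}$ of all $f\in\cB$ with $|Nf|\leq K$. Each $\mathbf x\in\cK$ defines nested partitions with the combinatorics of the $\cP_n$. Their atoms inherit every linear inequality between lengths which holds for all these maps, such as $|B|\leq C\lambda^k|A|$.

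\begin{prop}\label{fixed}
Let $\mathbf x\mapsto\Phi_{\mathbf x}$ be a continuous map from $\cK$ to $C^0[0,1]$. Suppose that each $\Phi_{\mathbf x}$ vanishes at $0$ and $1$, and that the derivatives $\Phi_{\mathbf x}'$ are Dini continuous and uniformly bounded. Then for every small $t>0$ there is $f\in\cB$ for which $u$ is proportional to $u_*+t\Phi_{\mathbf x}$, where $\mathbf x$ is the orbit of $0$ under $f$ itself.
\end{prop}
\begin{proof}
Given $\mathbf x$, let $u$ be the positive multiple of $u_*+t\Phi_{\mathbf x}$ with $\int_0^1u^{-2}=1$. Since $\rho$ is irrational, exactly one primitive $f$ of $u^{-2}$ has rotation number $\rho$, and it depends continuously on $\mathbf x$. It has the required break, and $|Nf|\leq K$ for small $t$. Sending $\mathbf x$ to the orbit of $f$ gives a continuous self-map of the compact convex set $\cK$. It has a fixed point by the Schauder--Tychonoff Theorem.
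\end{proof}

For an interval $A=[x,y]$, let $b_A(x+s|A|)=s^2(1-s)^2$ for $s\in[0,1]$, and let $b_A=0$ outside $A$.

\begin{prop}\label{bump}
Let $0<\eps\leq1$. There is an even $k$ with the following property. For every residue class $\cS\subset\mathbb N$ modulo $k$ there are maps $f\in\cB$, arbitrarily $C^{2+\eps}$-close to $f_*$, such that for some $\kappa_f>0$
$$\sigma_n(f)\geq\kappa_f\sum_{A\in\cP_n(f)\text{ long}}|A|^{1+\eps}\qquad\text{for all large }n\in\cS.$$
For $\eps=1$ they are analytic and close to $f_*$ in a complex neighborhood of $[0,1]$.
\end{prop}
\begin{proof}
For $\eps=1$ take $\Phi(x)=x(1-x)$. Then $\langle\Phi-\bar\Phi\rangle=|A|^2/6$, and (\ref{chord}) applies.

Let $\eps<1$; constants may now depend on $\eps$. Choose $k$ so that the ratio $\vartheta=C\lambda^k$ satisfies $\sum_{i\geq1}\vartheta^{i(1-\eps)}\leq1/15$. Set
$$\Phi_{\mathbf x}=\sum_{n\in\cS}\Phi_n,\qquad \Phi_n=\sum_{A\in\cP_n(\mathbf x)}|A|^{1+\eps}b_A.$$
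The series converges uniformly in $\mathbf x$, so it depends continuously on $\mathbf x$. On an atom $A$ we have $|\Phi_n'|\leq|A|^\eps$ and $|\Phi_n''|\leq2|A|^{\eps-1}$, and $\Phi_n'$ vanishes at the endpoints. Hence
$$|\Phi_n'(x)-\Phi_n'(y)|\ls\sum_A\min\big(|A|^\eps,\;|x-y|\,|A|^{\eps-1}\big),$$
where $A$ runs over the atom containing $x$ and the atom containing $y$. Their lengths decay geometrically along $\cS$, so the sum over $n$ is $O(|x-y|^\eps)$. Thus $\Phi_{\mathbf x}$ is uniformly bounded in $C^{1+\eps}$. Proposition \ref{fixed} gives maps $f$ which tend to $f_*$ in $C^{2+\eps}$ as $t\to0$.

Let $A\in\cP_n(f)$ with $n\in\cS$. The term $\Phi_n$ contributes $|A|^{1+\eps}/30$ to $\langle\Phi-\bar\Phi\rangle$. The later terms vanish at the endpoints of $A$, so their contributions are non-negative. The term $\Phi_{n-ik}$ contributes at most $\frac14|A|^{1+\eps}\vartheta^{i(1-\eps)}$ in absolute value. Hence $\langle\Phi-\bar\Phi\rangle\geq|A|^{1+\eps}/60$. Since $\sup_A|\Phi-\bar\Phi|\ls|A|^{1+\eps}$, the claim follows from (\ref{chord}).
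\end{proof}

\subsection*{The entropy of the partitions.}
The sums $Z_n(\eps)$ cannot decay faster than exponentially, however large the $r_n$ are.

\begin{prop}\label{entropy}
There is $\gamma=\gamma(c)$ such that $Z_n(\eps)\geq\delta\exp(-\gamma\eps n)$ for all $\eps\in(0,1]$ and all large $n$.
\end{prop}
\begin{proof}
For the model, all constants depend only on $c$. We first show that $\sum_J|J|\log(1/|J|)\ls1$, where $J$ runs over the pieces of a level $n\geq n_0$. This is clear if $r<r_*$. Otherwise $|\eta''|\geq\delta$ by Proposition \ref{levels}, so the set where $0<\eta(z)-z<s$ has length $O(\sqrt s)$. Since $\eta(z)-z\ls\ell_j$ on $J_j$,
$$\sum_{j<r}\ell_j\log\frac1{\ell_j}\leq C+\int_{-1}^0\log^+\frac{1}{\eta(z)-z}\,dz\ls1.$$
By bounded distortion, each refinement adds $O(1)$ to $\sum_{A\in\cP_n}|A|\log(1/|A|)$. So this sum is at most $Cn$ for large $n$. By Markov's inequality, the atoms shorter than $\exp(-\gamma n)$ have total length at most $C/\gamma$. For large $\gamma$, this is less than half of the total length of the long atoms. The remaining long atoms give the bound.
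\end{proof}

\subsection*{Proof of Theorem \ref{thm-3}.}
(a) Let $\|f-f_*\|_{C^{2+\eps}}=t$ be small. Then $K$ and $\omega$ can be chosen independently of $f$, and the first term on the right of (\ref{total}) is at most $1$. Since $u_*$ is affine, (\ref{chord}) gives $|\sigma(f;A)|\ls t|A|^{1+\eps}$. By (\ref{total}), as long as $\sum_{n_0\leq k<n}\tau_k\leq1$, we have
$$\tau_n\leq Ct\,r_nZ_n(\eps).$$
If $Ct\sum_{n\in\cH}r_nZ_n(\eps)\leq1$, induction gives $\sum_{k\geq n_0}\tau_k\leq1$. Theorem \ref{thm-2}(a) applies.

(b) Since $k$ in Proposition \ref{bump} is even, $\cH$ is a union of residue classes modulo $k$. Choose one of them, $\cS$, on which the series diverges, and take the corresponding $f$. If the conjugacy were bi-Lipschitz, then $\tau_n$ would be at least a positive multiple of $r_nZ_n(\eps)$ for large $n\in\cS$. So $\sum\tau_n=\infty$, which contradicts Theorem \ref{thm-2}.

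(c) Choose $\cS\subset\cH$ on which the upper limit of $(\log r_n)/n$ exceeds $\gamma\eps$, and take the corresponding $f$. Suppose that the conjugacy is not singular. By Theorem \ref{thm-2}, $\tau_n\to0$, so the right-hand side of (\ref{total}) is $o(n)$. Propositions \ref{bump} and \ref{entropy} give
$$\tau_n\geq r_n\exp(-\gamma\eps n-o(n))\qquad(n\in\cS).$$
This sequence is unbounded, a contradiction. \qed

\subsection*{Proof of Theorem \ref{thm-1}.}
For $f,g\in\cB^{2+}$, the numbers $e_n$ decay exponentially, and $\tau_n\ls r_ne_n$. So (c) implies (a) by Theorem \ref{thm-2}. Clearly, (a) implies (b). If (c) fails, then Theorem \ref{thm-3}(c) applies for small $\eps$, and (b) fails. \qed

\medskip
We conclude by showing that the middle case of Theorem \ref{thm-2} occurs.

\begin{prop}\label{middle}
For every $c\neq1$ there are $\rho$ and $f\in\cB(c,\rho)$ whose conjugacy to $f_*$ is absolutely continuous but not bi-Lipschitz.
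\end{prop}
\begin{proof}
Choose $n_k\in\cH$ with $n_{k+1}\geq2^{n_k}$. Set $r_{n_k}=n_k^2$, and $r_n=1$ for all other $n$. The Denjoy bounds give $|J_j|\geq C^{-r_n}$ and $|J_*|\geq C^{-r_n-r_{n+1}}$. Hence the long atoms of $\cP_{n_k}(\mathbf x)$ have length at least $\exp(-Cn_k)$, for every $\mathbf x\in\cK$. Set
$$\Phi_{\mathbf x}=\sum_k t_k\sum_{A\in\cP_{n_k}(\mathbf x)\text{ long}}|A|\,b_A,\qquad t_k=\frac1{kn_k^2}.$$
The derivative of the $k$-th term is bounded by $t_k$ and has Lipschitz constant at most $2t_k\exp(Cn_k)$. Its Dini integral is thus $O(t_kn_k)$, which is summable. Take $f$ from Proposition \ref{fixed}.

On a long atom $A\in\cP_{n_k}$, the $k$-th term contributes $t_k|A|/30$ to $\langle\Phi-\bar\Phi\rangle$. The earlier terms deviate from their chords by $O(\exp(Cn_{k-1})\lambda^{n_k}|A|)$, and the later ones by $O(t_{k+1}|A|)$. Both errors are $o(t_k|A|)$. By (\ref{chord}), $k\tau_{n_k}$ stays between two positive constants for large $k$. For all other $n$ we have $\tau_n\ls e_n$. So Theorem \ref{thm-2}(b) applies.
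\end{proof}

\begin{thebibliography}{KKM}
\bibitem[ADK]{ADK} H. Akhadkulov, A. Dzhalilov, K. Khanin, \emph{Rigidity for circle diffeomorphisms with breaks satisfying a Zygmund smoothness condition}, arXiv:2107.12905.
\bibitem[GhK]{GhK} S. Ghazouani, K. Khanin, \emph{The symplectic structure for renormalisation of circle diffeomorphisms with breaks}, arXiv:1907.07021.
\bibitem[GGY]{GGY} N. Goncharuk, I. Gorbovickis, M. Yampolsky, \emph{Hyperbolicity of renormalization for maps with multiple breaks}, arXiv:2609.14848.
\bibitem[GKK]{GKK} N. Goncharuk, K. Khanin, Yu. Kudryashov, \emph{Circle homeomorphisms with breaks with no $C^{2-\nu}$ conjugacy}, arXiv:2112.02765.
\bibitem[Gu]{Gu} F. Gu\'eritaud, \emph{On canonical triangulations of once-punctured torus bundles and two-bridge link complements} (with an appendix by D. Futer), Geom. Topol. 10 (2006), 1239--1284.
\bibitem[He]{He} M. Herman, \emph{Sur la conjugaison diff\'erentiable des diff\'eomorphismes du cercle \`a des rotations}, Publ. Math. IH\'ES 49 (1979), 5--233.
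\bibitem[Ka]{Ka} S. Kakutani, \emph{On equivalence of infinite product measures}, Ann. of Math. 49 (1948), 214--224.
\bibitem[KO]{KO} Y. Katznelson, D. Ornstein, \emph{The absolute continuity of the conjugation of certain diffeomorphisms of the circle}, Ergodic Theory Dynam. Systems 9 (1989), 681--690.
\bibitem[KKh]{KKh} K. Khanin, D. Khmelev, \emph{Renormalizations and rigidity theory for circle homeomorphisms with singularities of the break type}, Comm. Math. Phys. 235 (2003), 69--124.
\bibitem[KK1]{KK1} K. Khanin, S. Koci\'c, \emph{Absence of robust rigidity for circle maps with breaks}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 30 (2013), 385--399.
\bibitem[KK2]{KK2} K. Khanin, S. Koci\'c, \emph{Renormalization conjecture and rigidity theory for circle diffeomorphisms with breaks}, Geom. Funct. Anal. 24 (2014), 2002--2028.
\bibitem[KKM]{KKM} K. Khanin, S. Koci\'c, E. Mazzeo, \emph{$C^1$-rigidity of circle maps with breaks for almost all rotation numbers}, Ann. Sci. \'Ec. Norm. Sup\'er. 50 (2017), 1163--1203.
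\bibitem[KT1]{KT1} K. Khanin, A. Teplinsky, \emph{Robust rigidity for circle diffeomorphisms with singularities}, Invent. Math. 169 (2007), 193--218.
\bibitem[KT2]{KT2} K. Khanin, A. Teplinsky, \emph{Renormalization horseshoe and rigidity for circle diffeomorphisms with breaks}, Comm. Math. Phys. 320 (2013), 347--377.
\bibitem[KV]{KV} K. Khanin, E. Vul, \emph{Circle homeomorphisms with weak discontinuities}, Adv. Soviet Math. 3 (1991), 57--98.
\bibitem[KY]{KY} K. Khanin, M. Yampolsky, \emph{Hyperbolicity of renormalization of circle maps with a break-type singularity}, arXiv:1312.4184.
\bibitem[Yo]{Yo} J.-C. Yoccoz, \emph{Analytic linearization of circle diffeomorphisms}, Lecture Notes in Math. 1784, Springer, 2002, 125--173.
\end{thebibliography}

\end{document}
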